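\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OOO}{\mathscr{O}}
\newcommand{\FFF}{\mathscr{F}}
\newcommand{\III}{\mathscr{I}}
\newcommand{\LLL}{\mathscr{L}}
\newcommand{\MMM}{\mathscr{M}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
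\newtheorem{stheorem}[equation]{Theorem}
\newtheorem{slemma}[equation]{Lemma}
\newtheorem{sproposition}[equation]{Proposition}
\newtheorem{sclaim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{setup}[subsection]{Setup}
\newtheorem{example}[subsection]{Example}
\newtheorem{sremark}[equation]{Remark}

\begin{document}

\title[Sarkisov links of $\QQ$-conic bundles]
{Sarkisov links of threefold $\QQ$-conic bundles without
classification of extremal curve germs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Prokhorov proved that every fiber of a $\QQ$-conic bundle contains the center
of a Sarkisov link of type~I, and that a non-Gorenstein fiber gives a link of
minimal discrepancy type without antiflips. We give a short proof that uses
neither general elephants nor the classification of extremal curve germs.
It includes a direct proof of the theorem of Mori and Prokhorov that the base
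of a $\QQ$-conic bundle is Du Val.
\end{abstract}
\maketitle

\section{Introduction}

Let $f:X\to Z$ be a contraction with one-dimensional fibers from a terminal
$\QQ$-factorial threefold onto a surface. It is called a
\emph{$\QQ$-conic bundle} if $\rho(X/Z)=1$ and $-K_X$ is ample over~$Z$.
By Sarkisov \cite{Sar}, such a fibration is birational to a standard conic
bundle. Following an outline of Avilov \cite{Avi}, Prokhorov \cite{P25} showed
that a standard model can be reached by \emph{Sarkisov links of type~I}.
These are commutative diagrams
\refstepcounter{subsection}
\begin{equation}
\label{eq:link}
\vcenter{
\xymatrix@C=4em@R=1.3em{
\tilde X\ar@{-->}[r]^{\chi}\ar[d]_p& X'\ar[d]^{f'}
\\
X\ar[d]_f & Z'\ar[dl]^{h}
\\
Z
}}
\end{equation}
in which $p$ is an extremal blowup (see~\ref{ss:div}) with center in a fiber,
$\chi$ is an isomorphism in codimension one, $f'$ is again a $\QQ$-conic
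bundle, and $h$ is birational and contracts exactly one irreducible curve.
The link is of \emph{md-type} if the center of $p$ is a point of index $r>1$
and the exceptional divisor has discrepancy $1/r$.

\begin{example}[{see \cite[\S~5]{P25}}]
Let $X=(\PP^1\times\CC^2)/\mumu_2$ and $Z=\CC^2/\mumu_2$, where the involution
changes the signs of all three affine coordinates. Blow up one of the two
singular points of~$X$. The proper transform of the central curve has canonical
degree $-1/2$. Flipping it gives a $\PP^1$-bundle over the minimal resolution
of~$Z$, and this is a link of md-type.
\end{example}

The purpose of this note is to simplify the proof of the main theorem
of~\cite{P25}.

\begin{theorem}[Prokhorov]
\label{thm:main}
Let $f:X\to Z$ be a $\QQ$-conic bundle and let $o\in Z$ be any point.
\begin{enumerate}
\item
There is a link \eqref{eq:link} with center in $f^{-1}(o)$. If $Z$ is singular
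at~$o$, then $h$ is crepant. If $Z$ is smooth at~$o$, then $h$ is the weighted
blowup with weights $(1,a)$, for some $a\ge1$ and some local coordinates.
\item
Suppose that the largest index $r$ of a point of $X$ on $f^{-1}(o)$ is greater
than~$1$. Then the link can be chosen of md-type and with
\[
\chi=\chi_{n-1}\circ\cdots\circ\chi_1,\qquad n\ge2,
\]
where $\chi_1$ is a flip or a flop and all the other $\chi_i$ are flips.
One can take for $p$ any extremal blowup with discrepancy $1/r$ of any point
of index $r$ on $f^{-1}(o)$.
\end{enumerate}
\end{theorem}

The link comes from the usual two-ray game, and the substance of the theorem
lies in two facts. The first is that $-K_{\tilde X}$ is nef over $Z$ in~(ii).
In \cite{P25} this is proved by the method of Chen and Hacon \cite[\S~3]{CH},
to whom the choice of a point of largest index is due. One invokes the general
elephant theorem and the classification of extremal curve germs
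\cite{Mori88,KM92,MP1,MP3}, and then computes weighted blowups for the types
(IC), (IIB), (kAD), (k3A) and (k2A). The second fact, needed to describe~$h$,
is that the base of a $\QQ$-conic bundle is Du Val. This was conjectured by
Iskovskikh and was deduced in \cite[Theorem~1.2.7]{MP1} from the classification
of germs with irreducible fiber over a singular base.

We prove both facts directly. The Du Val property is read off from the real
part of the Lefschetz formula (Theorem~\ref{thm:DuVal}). Nefness follows from
a count of degrees on one smooth rational curve
(Proposition~\ref{prop:nef}), in which the blowup enters only through its
discrepancy. Besides vanishing theorems, the minimal model program and textbook
material, we quote only the four local statements \ref{thm:term},
\ref{thm:KH}, \ref{prop:Corti} and \ref{prop:Morrison}. All four are used in
\cite{P25} as well.

Several of our tools are borrowed. Orders of semi-invariants along a curve,
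normalized coordinates, and estimates for the conormal bundle by Jacobians go
back to Mori \cite[\S~2]{Mori88}. Lemmas~\ref{lem:cyclic} and~\ref{lem:van}
are versions of results in \cite{P97,MP1}, and
Proposition~\ref{prop:game} rearranges the two-ray games of \cite{Corti} and
\cite[\S~4]{P25}. Their proofs are included.

\section{Preliminaries}

\subsection{Notation}
The ground field is~$\CC$. We write $\mumu_m$ for the group of $m$-th roots of
unity, $\{u\}$ for the fractional part of~$u$, and $a(F,X,\Delta)$ for the
discrepancy of a divisor~$F$. A function has \emph{weight} $a\in\ZZ/m$ if every
$\gamma\in\mumu_m$ multiplies it by~$\gamma^a$.

\subsection{Terminal singularities}
We need the following part of their description.

\begin{stheorem}[\cite{Mori85}, {\cite[\S\S~3, 6]{Reid}}]
\label{thm:term}
A terminal threefold point of index $m\ge1$ is analytically a quotient
$X^\sharp/\mumu_m$ of a hypersurface germ
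$X^\sharp=\{\phi=0\}\subset\CC^4$. Outside the origin $X^\sharp$ is smooth and
the action is free. In suitable coordinates, either
\begin{enumerate}
\item
$\wt(x_1,x_2,x_3,x_4;\phi)=(\alpha,-\alpha,1,0;0)$ with $\gcd(\alpha,m)=1$, or
\item
$m=4$, $\wt(x_1,x_2,x_3,x_4;\phi)=(1,3,1,2;2)$, and $\phi$ contains $x_2^2$
and has no linear term.
\end{enumerate}
\end{stheorem}

In the second case we call the point \emph{exceptional} and put $\alpha=1$.
These conditions survive any coordinate change that preserves the weights.
The residue $\Omega$ of $dx_1\wedge\dots\wedge dx_4/\phi$ generates
$\omega_{X^\sharp}$ and has weight~$1$. Hence $s\mapsto s\,\Omega^{-a}$
identifies functions of weight $a$ with local sections of $\OOO_X(-aK_X)$.
The punctured germ $X^\sharp\setminus\{0\}$ is simply connected \cite{Milnor},
so the local fundamental group of the point is~$\mumu_m$.

\subsection{Orders along a curve}
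\label{ss:ord}
Let $C\simeq\PP^1$ be a curve on a terminal threefold $X$, and put
$\ell:=-K_X\cdot C$. Let $Q\in C$ be a point of index~$m$. For a semi-invariant
$s$ on $X^\sharp$, put
\[
\ord s:=\tfrac1m\ord_Q(s^m|_C),\qquad
w_Q(a):=\min\{\ord s\mid \wt s\equiv a\bmod m\}.
\]
Up to a constant factor, $\ord$ is the order of vanishing along a branch of the
preimage of~$C$. Consider the line bundles
\[
\LLL_a:=\big(\OOO_X(-aK_X)\otimes\OOO_C\big)/\text{torsion},\qquad
d_a:=\deg\LLL_a .
\]
The image in $\LLL_a$ of a function $s$ of weight $a$ vanishes at $Q$ to order
$\ord s-w_Q(a)$. So the finite orders in weight $a$ lie in
$w_Q(a)+\ZZ_{\ge0}$, and $w_Q(a)\equiv a\,w_Q(1)\bmod\ZZ$. Also, $w_Q(a)=0$
if and only if $m$ divides~$a$. For sufficiently divisible $N$, the natural map
$\LLL_a^{\otimes N}\to\OOO_X(-NaK_X)|_C$ vanishes at $Q$ to order $Nw_Q(a)$.
Therefore
\begin{equation}
\label{eq:deg}
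a\ell=d_a+\sum_{Q\in C}w_Q(a).
\end{equation}

We call the coordinates at $Q$ \emph{normalized} if each $x_i$ has the smallest
order among the functions of its weight that vanish at the origin. To achieve
this, add to $x_i$ a general multiple of such a function of smallest order.
A monomial in the $x_i$ of weight $a$ is \emph{minimal} if its order is
$w_Q(a)$. Expansion in power series shows that every weight has a minimal
monomial.

\subsection{Divisorial contractions}
\label{ss:div}
Let $X$ be a terminal $\QQ$-factorial threefold. An \emph{extremal blowup} is a
divisorial Mori contraction $p:\tilde X\to X$ with $\tilde X$ terminal and
$\QQ$-factorial. Its exceptional divisor is denoted by~$E$, and proper
transforms on $\tilde X$ are marked by a tilde.

\begin{stheorem}[\cite{Kaw,Hay1,Hay2}]
\label{thm:KH}
Every point $P\in X$ of index $r>1$ is the center of an extremal blowup with
$K_{\tilde X}=p^*K_X+\frac1rE$.
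\end{stheorem}

\begin{slemma}
\label{lem:e}
Let $p$ be such a blowup, let $C\simeq\PP^1$ pass through~$P$, and put
$e:=E\cdot\tilde C$. Then $e\le1$, and $w_P(a)\ge ae/r$ for $0<a<r$.
\end{slemma}

\begin{proof}
Let $0<a\le r$, and let $s$ be a function of weight $a$ and finite order that
vanishes at the origin. It defines a germ of an effective divisor
$D\sim-aK_X$ through~$P$. Write $p^*D=\tilde D+\nu E$, where $\nu>0$. The
divisor $p^*(aK_X+D)$ is integral, so $\nu\equiv a/r\bmod\ZZ$, and hence
$\nu\ge a/r$. Thus $\ord s=(D\cdot C)_P\ge\nu e\ge ae/r$. To get $e\le 1$, take
$a=r$ and let $s$ restrict to a local parameter on~$C$.
\end{proof}

\begin{sproposition}[{\cite[Proposition~2.10]{Corti}}]
\label{prop:Corti}
Let $\MMM$ be a linear system on $X$ with base points but without fixed
components, and let $c$ be its canonical threshold. Then there is an extremal
blowup with $K_{\tilde X}+c\tilde\MMM=p^*(K_X+c\MMM)$.
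\end{sproposition}

This blowup is the last step of the $K$-MMP over $X$ that starts from a
$\QQ$-factorial terminal crepant model of $(X,c\MMM)$.

\begin{sproposition}[\cite{Morrison}]
\label{prop:Morrison}
A projective birational morphism of Du Val surfaces that contracts exactly one
irreducible curve is either crepant or a $(1,a)$-weighted blowup of a smooth
point.
\end{sproposition}

\section{$\QQ$-conic bundles}

\begin{setup}[{cf.\ \cite[(2.4)]{MP1}}]
\label{setup}
Let $f:X\to Z$ be a $\QQ$-conic bundle, let $o\in Z$, and let $r\ge1$ be the
largest index of a point of $X$ over~$o$. In this section we use neither
$\QQ$-factoriality of $X$ nor $\rho(X/Z)=1$, so we may replace $Z$ by an
\'etale neighborhood of~$o$.

A general hyperplane section of $X$ is smooth, and it is finite over $Z$
near~$o$. Hence $o\in Z$ is a quotient singularity
\cite[5.16, 5.20, 4.18]{KM98}. So we may assume that $Z=Z^\flat/G$, where
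$Z^\flat$ is smooth and the finite group $G$ fixes a point $o^\flat$ and acts
freely elsewhere. Let $X^\flat$ be the normalization of $X\times_ZZ^\flat$,
with projections $\pi:X^\flat\to X$ and $f^\flat:X^\flat\to Z^\flat$. By
purity, $\pi$ is \'etale over the smooth locus of~$X$. Thus $G$ acts freely
outside a finite subset of $X^\flat$, the variety $X^\flat$ is terminal, and
$-K_{X^\flat}=-\pi^*K_X$ is $f^\flat$-ample.

Since $X^\flat$ is Cohen--Macaulay, $f^\flat$ is flat. Its scheme fiber $\Phi$
over $o^\flat$ is a Cohen--Macaulay curve cut out by two local coordinates
on~$Z^\flat$. Kawamata--Viehweg vanishing gives
$Rf^\flat_*\OOO_{X^\flat}=\OOO_{Z^\flat}$. Consequently,
\begin{equation}
\label{eq:Phi}
H^0(\OOO_\Phi)=\CC,\quad H^1(\OOO_\Phi)=0,\quad
\omega_\Phi\simeq\omega_{X^\flat}\otimes\OOO_\Phi,\quad
-K_{X^\flat}\cdot\Phi=2 .
\end{equation}

Let $y\in X^\flat$, and let $X^\sharp/\mumu_m$ be the germ of $X$ at $\pi(y)$.
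Since its local fundamental group is $\mumu_m$, there is a subgroup
$H_y\subset\mumu_m$ such that
\begin{equation}
\label{eq:stab}
(X^\flat,y)=X^\sharp/H_y,\qquad G_y=\mumu_m/H_y,
\end{equation}
where $G_y$ is the stabilizer of~$y$.
\end{setup}

\begin{lemma}[{cf.\ \cite[Lemma~1.10]{P97}}]
\label{lem:cyclic}
The group $G$ is cyclic of order at most~$r$.
\end{lemma}

\begin{proof}
By \eqref{eq:stab} it suffices to find a fixed point. By \eqref{eq:Phi} the
curve $\Phi_{\mathrm{red}}$ is a tree of smooth rational curves, so $G$ fixes a
point or preserves a component. In the latter case $G$ embeds in
$\mathrm{PGL}_2(\CC)$. It has at most one involution, because an involution
must act as $-1$ on the tangent plane at~$o^\flat$. A finite subgroup of
$\mathrm{PGL}_2(\CC)$ with this property is cyclic, and so it fixes a point of
the component.
\end{proof}

\begin{lemma}[{cf.\ \cite[Theorem~4.4]{MP1}}]
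\label{lem:van}
Let $C$ be an irreducible component of $f^{-1}(o)$ and put $\ell:=-K_X\cdot C$.
Let $\FFF$ be a quotient of $\OOO_X(-aK_X)$ supported on~$C$, without embedded
points, and of length $k$ at the generic point of~$C$. If $a\ge0$, or if $a=-1$
and $kr\ell<2$, then $H^1(\FFF)=0$. In particular, $C\simeq\PP^1$.
\end{lemma}

\begin{proof}
The functor $R^1f_*$ is right exact because the fibers are curves. For $a\ge0$
it kills $\OOO_X(-aK_X)$, by Kawamata--Viehweg vanishing
\cite[1-2-5, 1-2-6]{KMM}.

Let $a=-1$ and suppose that $H^1(\FFF)\ne0$. Let $\FFF^\flat$ be the quotient
of $\omega_{X^\flat}$ without embedded points that agrees with $\pi^*\FFF$
where $\pi$ is \'etale. Then $(\pi_*\FFF^\flat)^G=\FFF$, so
$H^1(\FFF^\flat)\ne0$. By right exactness and Nakayama's lemma,
$H^1(\FFF^\flat\otimes\OOO_\Phi)\ne0$. Serre duality now supplies a nonzero
second arrow in
\[
\omega_\Phi\twoheadrightarrow\FFF^\flat\otimes\OOO_\Phi
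\longrightarrow\omega_\Phi .
\]
The composite is a nonzero element of
$\operatorname{End}(\omega_\Phi)=H^0(\OOO_\Phi)=\CC$, so the first arrow is an
isomorphism. Hence the associated $1$-cycles satisfy $[\FFF^\flat]\ge[\Phi]$,
and
\[
2\le-K_{X^\flat}\cdot[\FFF^\flat]=|G|\,k\ell\le kr\ell .\qedhere
\]
\end{proof}

\subsection{$\QQ$-conic bundles over a singular base}
We need the Lefschetz formula of \cite{BFQ} only for curves, where it is
elementary. Let $g$ be an automorphism of finite order of a germ, with an
isolated fixed point, and let $M$ be a finitely generated equivariant module.
Choose eigenfunctions $z=(z_1,\dots,z_s)$ with eigenvalues $\xi_i\ne1$ such
that $M/(z)M$ has finite length. Using Koszul homology, put
\[
\tau(g,M):=\frac{\sum_j(-1)^j\tr\big(g\mid H_j(z;M)\big)}{\prod_i(1-\xi_i)} .
\]
Appending one more eigenfunction multiplies the numerator and the denominator
by the same factor. So $\tau$ does not depend on~$z$. It is additive in exact
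sequences, and it is the usual trace on modules of finite length.

\begin{slemma}
\label{lem:Lef}
Let $1\ne g\in G$ have eigenvalues $\lambda_1,\lambda_2$ on the cotangent plane
at~$o^\flat$. Then, summing over the fixed points of $g$ on $X^\flat$,
\begin{equation}
\label{eq:Lef}
\frac1{(1-\lambda_1)(1-\lambda_2)}=\sum_y\tau(g,\OOO_{X^\flat,y}).
\end{equation}
\end{slemma}

\begin{proof}
We claim that
$\sum_j(-1)^j\tr(g\mid H^j(\FFF))=\sum_y\tau(g,\FFF_y)$ for every
$\langle g\rangle$-equivariant coherent sheaf $\FFF$ supported on~$\Phi$. Both
sides are additive, and they agree on sheaves of finite length. The action on
$\Phi_{\mathrm{red}}$ is generically free, so by Galois descent an equivariant
sheaf on $\Phi_{\mathrm{red}}$ is generically trivial on each orbit of
components. It therefore suffices to treat $\FFF=\bigoplus\OOO_L$, where $L$
runs over one such orbit. If the orbit has one element, the claim reads
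$1=(1-\xi)^{-1}+(1-\xi^{-1})^{-1}$. Otherwise $\FFF$ is isomorphic to its twist
by a nontrivial character, and both sides vanish.

Now take $\FFF=\OOO_\Phi$. The left side is $1$ by \eqref{eq:Phi}, and the
Koszul resolution gives
$\tau(g,\OOO_{\Phi,y})=(1-\lambda_1)(1-\lambda_2)\,\tau(g,\OOO_{X^\flat,y})$.
\end{proof}

\begin{theorem}[Mori--Prokhorov]
\label{thm:DuVal}
Every singular point of the base of a $\QQ$-conic bundle is Du Val of
type~$\mathrm A$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:cyclic} we have to show that $G\subset\mathrm{SL}_2(\CC)$.
It suffices to prove that $\lambda_1\lambda_2=1$ when the order $n>1$ of $g$ is
a power of a prime~$q$. Both $\lambda_i$ are primitive $n$-th roots of unity.

Let $y$ be a fixed point of~$g$, and use the notation of \eqref{eq:stab} and
Theorem~\ref{thm:term}. Since $\OOO_{X^\flat,y}$ consists of the
$H_y$-invariants of $\OOO_{X^\sharp}$, the term of $y$ in \eqref{eq:Lef} is the
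average of $\tau(\gamma,\OOO_{X^\sharp})$ over the lifts $\gamma\in\mumu_m$
of~$g$. The $x_4$-axis has a nontrivial stabilizer, so it does not lie in
$X^\sharp$. Hence $x_1,x_2,x_3$ is a regular sequence on $X^\sharp$, and
\[
\tau(\gamma,\OOO_{X^\sharp})=\frac{N_\gamma}{|1-\gamma^\alpha|^2\,(1-\gamma)},
\qquad
N_\gamma:=\tr\big(\gamma\mid\CC\{x_4\}/(\phi(0,0,0,x_4))\big).
\]
The number $N_\gamma$ is a positive integer. Indeed, either $\gamma$ fixes
$x_4$, or it changes the signs of $x_4$ and $\phi$, and then $N_\gamma=1$.

Since $\Re\frac1{1-\gamma}=\frac12$, the real part of the term of $y$ is the
average of $N_\gamma/(2|1-\gamma^\alpha|^2)$. If $H_y$ is trivial, this is at
least $N_\gamma/8$. If not, the average of $|1-\gamma^\alpha|^2$ equals~$2$, so
by convexity the real part is at least $1/4$. The sum in \eqref{eq:Lef} is not
empty, since the left side is nonzero. Thus its real part is at least $1/4$,
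unless there is just one fixed point, with $H_y$ trivial and $N_\gamma=1$. In
that case $\gamma$ has order $n$ and
\[
(1-\lambda_1)(1-\lambda_2)=(1-\gamma^\alpha)(1-\gamma^{-\alpha})(1-\gamma).
\]
Taking norms from $\QQ(\gamma)$ to $\QQ$ gives $q^2=q^3$, which is absurd.

Write $\lambda_j=e^{i\theta_j}$. The real part of the left side of
\eqref{eq:Lef} is
$\frac14\big(1-\cot\frac{\theta_1}2\cot\frac{\theta_2}2\big)$, so we have proved
that $\Im\lambda_1\cdot\Im\lambda_2\le0$. The same holds for all powers of~$g$.
If $n>2$, the inequality for $g$ itself is strict, and so
\[
0>2\sum_{j=0}^{n-1}\Im\lambda_1^j\cdot\Im\lambda_2^j
=\sum_{j=0}^{n-1}(\lambda_1/\lambda_2)^j-\sum_{j=0}^{n-1}(\lambda_1\lambda_2)^j .
\]
Each sum on the right is $0$ or~$n$. Hence the last one is~$n$, that is,
$\lambda_1\lambda_2=1$. If $n=2$, then $\lambda_1=\lambda_2=-1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

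Our transformations change nothing over $Z\setminus\{o\}$. As $X$ is
$\QQ$-factorial, shrinking $Z$ in the Zariski topology does not affect the
relative Picard numbers. So we assume that $Z$ is affine.

\begin{proposition}
\label{prop:game}
Let $p:\tilde X\to X$ be an extremal blowup with center in $f^{-1}(o)$. Assume
one of the following:
\begin{itemize}
\item[\textup{(a)}]
the center is a point and $-K_{\tilde X}$ is nef over~$Z$;
\item[\textup{(b)}]
$K_{\tilde X}+\tilde\Delta=p^*(K_X+\Delta)$, where $\Delta\ge0$ is a
$\QQ$-divisor pulled back from~$Z$, $\lfloor\Delta\rfloor=0$, and $(X,\Delta)$
is canonical.
\end{itemize}
Then $p$ extends to a link \eqref{eq:link} with $h$ as in
Theorem~\textup{\ref{thm:main}(i)}. In case \textup{(a)}, the map $\chi$
decomposes as in Theorem~\textup{\ref{thm:main}(ii)}.
\end{proposition}

\begin{proof}
In case (a) put $\Delta=0$. The variety $\tilde X$ is of Fano type over~$Z$: in
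case (a) the divisor $-K_{\tilde X}$ is relatively nef and big, and in case (b)
the divisor $-(K_{\tilde X}+(1-\varepsilon)\tilde\Delta)$ is relatively ample
for $0<\varepsilon\ll1$. So the MMP over $Z$ can be run for any divisor and
terminates, and nef divisors are semiample \cite[Corollary~1.3.2]{BCHM}. Run it
for~$-E$:
\[
\tilde X=X_1\overset{\chi_1}\dashrightarrow X_2\dashrightarrow\cdots
\overset{\chi_{n-1}}\dashrightarrow X_n=X' .
\]
Subscripts will denote proper transforms.

A nonzero function on $Z$ vanishing at $o$ shows that $-E$ is numerically
equivalent over $Z$ to an effective $\QQ$-divisor $B$ not containing~$E$. A
curve in a fiber of $X_i\to Z$ that is positive on $E_i$ lies over $o$ and is
contained in~$B_i$. Since $E_i$ is the only divisor over~$o$, there are finitely
many such curves. Hence all the steps are small, and $-E_n$ is nef.

Let $X'\xrightarrow{f'}Z'\xrightarrow{h}Z$ be the contraction defined by
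$-E_n$. This divisor is zero over $Z\setminus\{o\}$ but is not numerically
trivial over~$Z$. So $h$ is an isomorphism over $Z\setminus\{o\}$ and
$h^{-1}(o)$ is a curve. Each component of this curve is dominated by a divisor,
which can only be~$E_n$. Thus $h^{-1}(o)$ is irreducible and the fibers of $f'$
are curves. From $\rho(X'/Z)=2$ we get $\rho(X'/Z')=1$. The divisor $-K_{X'}$
is $f'$-ample, because it is positive on a general fiber~$\Lambda$.

For $i<n$ the cone of curves of $X_i/Z$ has two rays. One is the ray $R_i$
modified by~$\chi_i$. The other, $R_i'$, is created by $\chi_{i-1}$, or is
contracted by $p$ if $i=1$. Since $E_i\cdot R_i>0>E_i\cdot R_i'$ and
$E_i\cdot\Lambda=0$, the class of $\Lambda$ is interior to the cone. The
divisor $D_i:=K_{X_i}+\Delta_i$ is negative on~$\Lambda$. Therefore
\[
D_i\cdot R_i'\ge0\ \Longrightarrow\ D_i\cdot R_i<0,
\qquad\text{while}\qquad
D_i\cdot R_i\le0\ \Longrightarrow\ D_{i+1}\cdot R_{i+1}'\ge0 .
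\]

In case (a), $E$ is positive on the proper transform of a component of the
fiber through the center, so $n\ge2$. We have $D_1\cdot R_1\le0$, so $\chi_1$ is
a flip or a flop and the later steps are flips. In particular, $X'$ is terminal.

In case (b) we have $D_1\cdot R_1'=0$, so every $\chi_i$ is a $D_i$-flip. By
\cite[Lemma~3.38]{KM98} the pairs $(X_i,\Delta_i)$ stay canonical, and a divisor
$F$ centered in the flipped locus satisfies
$a(F,X_{i+1},0)\ge a(F,X_{i+1},\Delta_{i+1})>a(F,X_i,\Delta_i)\ge0$.
So $X'$ is again terminal.

Thus $f'$ is a $\QQ$-conic bundle. Both $Z$ and $Z'$ are Du Val by
Theorem~\ref{thm:DuVal}. Since $h$ cannot be crepant over a smooth point,
Proposition~\ref{prop:Morrison} gives its description.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(i)}]
Let $\MMM$ be the linear system spanned by the pullbacks of generators of the
ideal $\mathfrak m_o^2\subset\OOO_Z$. Its base locus is $f^{-1}(o)$, and its
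multiplicity along each component is at least~$2$. So its canonical threshold
$c$ is at most $1/2$. Take $p$ from Proposition~\ref{prop:Corti}. Its center
lies in the base locus because $X$ is terminal. Now apply
Proposition~\ref{prop:game}(b) to $\Delta=cM$, with $M\in\MMM$ general.
\end{proof}

For part (ii) we have to verify condition (a).

\begin{proposition}
\label{prop:nef}
Let $P$ be a point of the largest index $r>1$ on $f^{-1}(o)$, and let $p$ be an
extremal blowup of $P$ with discrepancy $1/r$. Then $-K_{\tilde X}$ is nef
over~$Z$.
\end{proposition}

Suppose the contrary. As $-K_{\tilde X}$ is $p$-ample, there is a component
$C\ni P$ of $f^{-1}(o)$ with $K_{\tilde X}\cdot\tilde C>0$. In the notation of
\ref{ss:ord} and Lemma~\ref{lem:e}, this says that $\ell<e/r$. By that lemma,
\begin{equation}
\label{eq:bad}
0<r\ell<1,\qquad w_P(a)>a\ell\quad\text{for }0<a<r.
\end{equation}
The blowup plays no further role. Note that Lemma~\ref{lem:van} now applies
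whenever $a\ge-1$ and $k\le2$. Put $A:=\{-1\}\cup\{1,\dots,r-1\}$.

\begin{sclaim}
\label{cl:two}
Besides $P$, the curve $C$ contains exactly one non-Gorenstein point $Q$
of~$X$. Its index satisfies $3\le m\le r-2$. The number $u:=w_Q(1)$ has exact
denominator $m$, and $\max(1/m,\,r\ell)<u<1$. Moreover,
\begin{equation}
\label{eq:w}
w_Q(a)=\{au\}\quad(a\in\ZZ),\qquad
w_P(a)=a\ell+1-\{au\},\quad d_a=-1\quad(a\in A).
\end{equation}
\end{sclaim}

\begin{proof}
Lemma~\ref{lem:van} gives $d_a\ge-1$ for $a\ge-1$. For $0<a<r$, it follows from
\eqref{eq:deg} and \eqref{eq:bad} that $d_a+\sum_{R\ne P}w_R(a)<0$. So for these
$a$ we have $d_a=-1$, and $w_R(a)<1$ at all points $R\ne P$.

Since $r\ell\notin\ZZ$, the index $m$ of some point $Q\in C$ does not
divide~$r$. By the choice of $P$ we have $m<r$. Adding \eqref{eq:deg} for $a=1$
and $a=-1$, we get
\[
\sum_{R\in C}\big(w_R(1)+w_R(-1)\big)=1-d_{-1}\le2 .
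\]
Each non-Gorenstein point contributes a positive integer. So $P$ and $Q$ are the
only ones, and $d_{-1}=-1$.

The range $0<a<r$ covers all residues modulo~$m$. Hence $w_Q(a)<1$ for all~$a$,
that is, $w_Q(a)=\{au\}$. This vanishes exactly when $m$ divides~$a$, so $u$ has
denominator~$m$. Now \eqref{eq:deg} gives \eqref{eq:w}. Finally, the equality
$w_P(-1)=w_P(r-1)$ reads
\[
u=r\ell+\big(1-\{(r-1)u\}\big).
\]
Thus $u>r\ell$ and $u>1/m$. Since $u<1$, we also get $m\ge3$ and $m\ne r-1$.
\end{proof}

Fix normalized coordinates at $P$ and at~$Q$. Let $\beta$ be the integer with
$2\le\beta\le m+1$ and $\{\beta u\}=1-1/m$. Note that $\beta<r$.

\begin{sclaim}
\label{cl:coord}
Neither $P$ nor $Q$ is exceptional, and $\ord x_1+\ord x_2=1$ at both points.
After interchanging $x_1$ and $x_2$ if necessary,
\begin{enumerate}
\item at $Q$, every monomial of order less than $u$ is a power of~$x_1$;
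\item at $P$, the only minimal monomial of weight $\beta$ is~$x_1$.
\end{enumerate}
\end{sclaim}

\begin{proof}
If $Q$ were exceptional, we would have $u=3/4$, and the coordinates would have
orders $\frac34,\frac14,\frac34,\frac12$. Then $x_2^2$ would be the only term of
lowest order in~$\phi$. This is impossible, since $\phi$ vanishes on the preimage
of~$C$. So at $Q$ we have $\ord x_4=1$ and $\ord x_3=u>1/m$. Some monomial has
order $1/m$, and it must be a coordinate, say~$x_1$. Then
$\ord x_2=1-1/m\ge u$. This proves the assertions about~$Q$.

The point $P$ is not exceptional because $r\ge5$. By \eqref{eq:w}, a coordinate
of weight $a$, where $0\le a<r$, has order at least $a\ell+1/m$. So a monomial
of weight $\beta$ and degree $j$ has order at least $\beta\ell+j/m$. Since
$w_P(\beta)=\beta\ell+1/m$, a minimal monomial of weight $\beta$ is a coordinate.
It is not $x_3$ or $x_4$, as $1<\beta<r$, and the weights of $x_1$ and $x_2$ are
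distinct. This proves~(ii). The positive integer $\ord x_1+\ord x_2$ equals
\[
w_P(\beta)+w_P(r-\beta)\le r\ell+1/m+1<u+1/m+1\le2 ,
\]
so it is~$1$.
\end{proof}

\begin{sclaim}
\label{cl:Jac}
If $a\in A$ and $\{au\}<u$, then at $P$ there are at least two minimal
monomials of weight~$a$.
\end{sclaim}

\begin{proof}
Suppose that there is only one. By Claim~\ref{cl:coord}(i) the same is true
at~$Q$. Let $\III$ be the kernel of $\OOO_X(-aK_X)\to\LLL_a$, and let
$\NNN:=(\III\otimes\OOO_C)/\text{torsion}$. This is a twisted conormal bundle of
rank~$2$. The rule $(s_1\wedge s_2)\otimes dt\mapsto ds_1\wedge ds_2\wedge dt$
defines a nonzero map of line bundles
\[
\det\NNN\otimes\omega_C\longrightarrow\LLL_{2a-1}.
\]
Explicitly, at a point $R\in C$ let $s_1,s_2$ be power series of weight $a$ that
vanish along $C$ and give a basis of~$\NNN$. Let $t$ be an invariant power series
that restricts to a local parameter on~$C$. Then
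$ds_1\wedge ds_2\wedge dt=\pm J_R\,\Omega$, where
$J_R:=\det\partial(s_1,s_2,t,\phi)/\partial(x_1,\dots,x_4)$. So the map vanishes
at $R$ to order $\ord J_R-w_R(2a-1)$, and \eqref{eq:deg} gives
\begin{equation}
\label{eq:N}
\deg\NNN-2+\sum_{R\in C}\ord J_R=(2a-1)\ell .
\end{equation}

Let $R$ be $P$ or~$Q$. The unique minimal monomial of weight $a$ cannot occur
in~$s_i$, since nothing could cancel it along~$C$. So all monomials of $s_i$ have
order at least $w_R(a)+1$. All monomials of $t$ and $\phi$ have order at
least~$1$. The operators $x_j\,\partial/\partial x_j$ preserve these bounds, so
$\ord(x_1x_2x_3x_4J_R)\ge2w_R(a)+4$. By Claim~\ref{cl:coord} we have
$\ord(x_1x_2x_3x_4)=2+w_R(1)$. Thus $\ord J_R\ge2w_R(a)+2-w_R(1)$, and
by~\eqref{eq:w}
\[
\ord J_P+\ord J_Q\ge2(a\ell+1)+4-(\ell+1)=(2a-1)\ell+5 .
\]
The other terms of the sum in \eqref{eq:N} are nonnegative, so $\deg\NNN\le-3$.
Hence $\NNN$ has a quotient $\OOO_{\PP^1}(d)$ with $d\le-2$. Let $\FFF$ be the
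quotient of $\OOO_X(-aK_X)$ by the kernel of $\III\to\OOO_{\PP^1}(d)$. It is an
extension of $\LLL_a\simeq\OOO_{\PP^1}(-1)$ by $\OOO_{\PP^1}(d)$. So
$H^1(\FFF)\ne0$, contrary to Lemma~\ref{lem:van}.
\end{proof}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:nef}}]
We work at $P$ and write $x,y,z$ for $x_1,x_2,x_3$. For monomials, let
$M\approx M'$ mean that they have the same weight and the same order. We use two
facts.
\begin{itemize}
\item[(1)]
If $M\approx x$, then $M=x$. This is Claim~\ref{cl:coord}(ii).
\item[(2)]
No power of $x$ or of $z$ has weight $0$ and order~$1$. Indeed, the exponent
would be a multiple of~$r$, while both orders are at least $1/m>1/r$.
\end{itemize}
Note also that monomials of order less than $1$ do not involve~$x_4$.

Let $S$ be any minimal monomial of weight $-1$. By \eqref{eq:w} we have
$\ord S=u-\ell$ and $\ord z=1-u+\ell$, so $zS\approx xy$. By (1), $S$ is not
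divisible by~$y$. By (2), it is not a power of~$z$. Therefore
\begin{equation}
\label{eq:S}
S=x^iz^k,\qquad y\approx x^{i-1}z^{k+1},\qquad i\ge1,\ k\ge0 .
\end{equation}
In particular, every monomial of order less than $\ord z$ is a power of~$x$.

We have $u\ne1/2$ because $m\ge3$. Suppose that $u<1/2$. A minimal monomial $T$
of weight $2$ then has order $1-2u+2\ell$. Both $S$ and $T$ have order less than
$\ord z$. So $S^2T$ is a power of $x$ of weight $0$ and order~$1$, contrary
to~(2).

Thus $u>1/2$, and Claim~\ref{cl:Jac} applies to $a=-1$. Two different choices of
$S$ cannot both be powers of~$x$, so we may take $k\ge1$ in \eqref{eq:S}. Then
$xz$ divides~$S$. Hence $xz$ is minimal and has order less than~$1$, so its
weight $\beta+1$ is not $r$ and belongs to~$A$. Since
$\{(\beta+1)u\}=u-1/m$, Claim~\ref{cl:Jac} gives a monomial $M\approx xz$ with
$M\ne xz$.

Replace each factor $y$ of $M$ by $x^{i-1}z^{k+1}$. We still have $M\ne xz$,
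because $k+1\ge2$. By (1), $M$ is now not divisible by~$z$, so $M=x^j$ for
some~$j$. Then $z\approx x^{j-1}$, and $zS$ has the same weight and order as a
power of~$x$. This contradicts~(2).
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}(ii)}]
A blowup $p$ of the required kind exists by Theorem~\ref{thm:KH}. For any such
$p$, the divisor $-K_{\tilde X}$ is nef over $Z$ by Proposition~\ref{prop:nef},
and Proposition~\ref{prop:game}(a) gives the link.
\end{proof}

\begin{sremark}
The fibration enters the proof of Proposition~\ref{prop:nef} only through
Lemma~\ref{lem:van}. For a birational extremal curve germ, the conclusion of
that lemma holds for all $a\ge-1$ by Kawamata--Viehweg vanishing. So the
argument also proves the inequality $K_{\tilde X}\cdot\tilde C\le0$ of Chen and
Hacon \cite[Theorem~3.1]{CH} without the classification of extremal
neighborhoods.
\end{sremark}

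\end{document}
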